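\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{reptheorem}[1]{\medskip\noindent{\bf Theorem~\ref{#1}.}\ \it}{\par\medskip}
\newcommand\Z{\mathbb{Z}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\dom}{dom}

\title{No Room to Agree: Planar Tile Assembly without Mismatches is not Intrinsically Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker and Meunier proved that some tile assembly system cannot be simulated without a glue mismatch. They also showed that mismatch-free systems have a universal tileset of their own in three dimensions, and asked whether this holds in the plane.

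We answer their question in the negative. For every $q$, we give a planar mismatch-free system with $6q+O(1)$ tile types whose planar mismatch-free simulators all have at least $q$ tile types, whatever their scale and temperature. A planar universal tileset must therefore make mismatches even on some systems that make none.

We also make their separation quantitatively optimal, for simulators in any dimension. For every $k$, some system with at most $k$ mismatches cannot be simulated with fewer, and one fixed system forces a number of mismatches linear in the size of the assembly. Finally, we show that competition is not needed for the separation: a system with a single assembly sequence can force infinitely many mismatches.
\end{abstract}

\section{Introduction}

When two parts of a growing crystal meet, they may or may not fit together. A designer of molecular systems would usually like them to fit, so it is natural to ask how much is lost by requiring that they always do.

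We study this question in Winfree's abstract Tile Assembly Model~\cite{Winfree}. Square tiles, with a glue on each side, attach one at a time to an assembly grown from a seed. A tile may attach when the glues it shares with its neighbors have total strength at least the \emph{temperature}. Its other sides are allowed to disagree with their neighbors, and each such disagreement is a \emph{mismatch}.

\paragraph{Intrinsic simulations.} One system simulates another if blocks of its tiles behave like single tiles of the other. The size of the blocks is arbitrary, so an impossibility result for simulation points to a missing mechanism rather than to a lack of space. A class of systems is \emph{intrinsically universal} if a single tileset, suitably seeded, simulates every member of the class while staying in the class. See~\cite{Woods} for a survey.

\paragraph{Mismatch-free systems.} A system is \emph{mismatch-free} if none of its productions has a mismatch. The first universal tileset~\cite{LC} handled \emph{locally consistent} systems, which are mismatch-free and in which no tile attaches with more strength than it needs. The universal tileset for the whole model~\cite{IU} settles conflicts by races between paths, and makes mismatches. Becker and Meunier~\cite{BM} studied the mismatch-free class, which lies between the two, and our work starts from theirs.

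\subsection{Main results}

The closest earlier results are the following.
\begin{itemize}
\item Some temperature $1$ system has no mismatch-free simulator~\cite[Theorem 1.1]{BM}. The proof forces one mismatch out of a race between two arms.
\item Mismatch-free systems are intrinsically universal in $\Z^3$. The case of $\Z^2$ is left open~\cite[Theorem 1.3]{BM}.
\item In the plane, neither temperature $1$ systems~\cite{MW} nor directed systems, those with a unique terminal assembly~\cite{HPR}, are intrinsically universal. Directed systems become so in three dimensions~\cite{HKPS}, or under synchronous growth~\cite{Sync}.
\end{itemize}

In our statements, simulated systems are planar and have a one-tile seed. Simulators may use any scale, any temperature and any finite seed. We first determine how many mismatches can be forced.

\begin{theorem}\label{thm:count}
For every $k\geq1$, there is a temperature $1$ system whose productions have at most $k$ mismatches, and whose simulators, in any dimension $d\geq 2$, all have a terminal assembly with at least $k$ mismatches.

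Moreover, there is a temperature $1$ system each of whose simulators has, for some $\varepsilon>0$, arbitrarily large finite terminal assemblies $\alpha$ with at least $\varepsilon|\alpha|$ mismatches.
\end{theorem}

The case $k=1$ gives the separation of~\cite{BM}. The linear bound is optimal up to the value of $\varepsilon$, since $n$ tiles make at most $dn$ mismatches. Next, the separation does not depend on races, or on any other kind of choice.

\begin{theorem}\label{thm:seq}
There is a temperature $2$ system in which exactly one attachment is possible at each step, and whose simulators, in any dimension $d\geq2$, all have a production with infinitely many mismatches.
\end{theorem}

Our main result settles the question left open in~\cite{BM}.

\begin{theorem}\label{thm:iu}
For every $q\geq1$, there is a mismatch-free temperature $2$ system $\cT_q$ with $6q+O(1)$ tile types, such that every mismatch-free simulator of $\cT_q$ in $\Z^2$ has at least $q$ tile types. In particular, the class of mismatch-free systems in $\Z^2$ is not intrinsically universal.
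\end{theorem}

This bound is optimal up to a constant factor, because $\cT_q$ simulates itself.

\subsection{Key ideas}

\paragraph{Stretching and copying.} The length of a long thin arm can be changed without changing the rest of the assembly. This is the window movie lemma of~\cite{WML}. From~\cite[Section 4.3]{BM} we take the observation that two overlapping parts can copy each other's tiles as long as they have no mismatch. For Theorems~\ref{thm:count} and~\ref{thm:seq}, we keep two parts apart, let them copy each other as if they overlapped, and bring them together as soon as this would cause a mismatch.

\paragraph{A barrier with one gap.} Two teeth that cooperate across a gap must come within one cell of each other in any simulator. Hendricks, Patitz and Rogers~\cite{HPR} used this bottleneck against directed simulators. Their theorem does not apply here, since their system has arms that crash, and a mismatch-free simulator need not be directed. In our system, a wire carrying one of $q$ values may pass a left tooth or a right tooth, but never arrives between two facing teeth. We force the simulated wire to agree with each half of the barrier separately. It then agrees with the whole barrier, so its value must pass through a single cell.

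\paragraph{Teeth that may never come.} A simulator could try to wait for the teeth and ask them for help. We therefore build a tooth only after a delay of arbitrary length. By compactness, as in the usual K\H{o}nig's lemma argument against unbounded nondeterminism, the wire has to proceed without it. Ramsey's theorem then prevents the two teeth from knowing in advance whether they will face each other.

\section{Definitions and preliminaries}

\subsection{Tile self-assembly}

A \emph{tile type} in dimension $d$ has a glue on each of its $2d$ sides. Each glue has a nonnegative integer strength, and the only glue of strength $0$ is the \emph{null} glue. Points of $\Z^d$ are called \emph{cells}. An \emph{assembly} is a partial function from cells to tile types, and we do not require it to be connected. We also view it as a set of \emph{tiles} $t@p$, write $\sqsubseteq$ for inclusion, and write $\alpha|Z$ for the restriction of $\alpha$ to $Z$. Assemblies are \emph{consistent} if their union is an assembly. A \emph{mismatch} is a pair of adjacent tiles with different glues on their common side.

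A \emph{system} $(T,\sigma,\tau)$ consists of a finite tileset, a finite $\tau$-stable seed assembly, and a temperature $\tau\geq1$. A type $t$ \emph{binds} to $\alpha$ at $p$ if the glues of $t$ that equal the facing glues of the neighbors of $p$ in $\alpha$ have total strength at least $\tau$. If moreover $p$ is empty, then $p$ is \emph{open} in $\alpha$, and $t@p$ may be attached. A \emph{production} is the result of a finite or infinite sequence of attachments starting from $\sigma$. It is \emph{terminal} if it has no open cell.

Every tile of a production belongs to a finite production contained in it, and additional tiles never weaken a binding. Hence \emph{any union of pairwise consistent productions is a production}. In particular, every production extends to a terminal one, and every assembly containing the seed contains a largest production. We say that a finite production is grown \emph{fairly} if we always fill a cell that has been open the longest. The limit is then terminal, whichever tiles are chosen.

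\subsection{Intrinsic simulations}

Let $\cT$ be a system in $\Z^2$, which we identify with a coordinate plane of $\Z^d$, and let $\cU$ be a system in $\Z^d$. Cut the space of $\cU$ into cubic \emph{blocks} of side $m$, indexed by $\Z^d$. A \emph{representation} is a partial function $R$ from contents of blocks to tile types of $\cT$, such that if $R(\xi)$ is defined and $\xi\sqsubseteq\xi'$, then $R(\xi')=R(\xi)$. Applying $R$ to each block of $\alpha$ gives the assembly $R^*(\alpha)$ that $\alpha$ \emph{represents}.

\begin{definition}
We call $\cU$ a \emph{simulator} of $\cT$ if, for some $m$ and $R$:
\begin{enumerate}
\item[(S1)] $R^*$ maps the productions of $\cU$ onto those of $\cT$;
\item[(S2)] $R^*$ maps the terminal assemblies of $\cU$ onto those of $\cT$;
\item[(S3)] every nonempty block of a production $\alpha$ is within distance $1$ of a tile of $R^*(\alpha)$.
\end{enumerate}
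\end{definition}

These are the conditions for \emph{equivalent productions} in~\cite{WML,BM}. The usual definition of simulation adds conditions on the dynamics. We do not need them, so our lower bounds hold for the usual definition as well.

From now on, coordinates, translations and ($\ell^1$) distances are measured in blocks. When speaking of $\cU$, a set $Z\subseteq\Z^2$ stands for all cells of the blocks whose first two coordinates are in $Z$.

\section{Completing and stretching productions}

\subsection{Assemblies without mismatches}

\begin{lemma}\label{lem:follow}
In any system, let $\delta$ be an assembly without mismatches, let $\alpha\sqsubseteq\delta$, and let $p$ be open in $\alpha$. Then either $p$ is open in $\delta$, or $p\in\dom\delta$ and $\delta(p)$ binds to $\alpha$ at $p$.

Consequently, if $\delta$ contains the seed and has no open cell, the largest production contained in $\delta$ is terminal.
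\end{lemma}

\begin{proof}
If $p\notin\dom\delta$, any type that binds to $\alpha$ at $p$ also binds to $\delta$. Otherwise, $\delta(p)$ matches all the glues that $\alpha$ presents to $p$. Since $p$ is open in $\alpha$, these have total strength at least $\tau$. The last statement follows by maximality.
\end{proof}

Note that $\delta$ need not be a production. We will apply the lemma to a limit of terminal assemblies.

\subsection{The stretching lemma}

Fix a simulator $\cU$ of a planar system. We need the window movie lemma~\cite{WML} in a form that prescribes the new length of an arm.

\begin{definition}
A \emph{shaft} of length $\ell$ in a finite production $\alpha$ is a rectangle $J=[x-4,x+4]\times[y,y+\ell)$ that does not touch the seed, together with a partition of the tiles outside $J$ into a \emph{body} $\alpha_0$, containing the seed, and a \emph{head} $\alpha_1$. We require that $\alpha_0$ and $\alpha_1$ do not touch, that $\alpha|J$ touches $\alpha_0$ only across the bottom of $J$, and that it touches $\alpha_1$ only across the top of $J$.
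\end{definition}

\begin{lemma}[Stretching]\label{lem:stretch}
There is a positive multiple $N$ of $40$, depending only on $\cU$ and its scale, with the following property. Take a shaft as above, and let $\ell$ and $\ell'$ be positive multiples of $N$. Then there is an assembly $\kappa$ inside $[x-4,x+4]\times[y,y+\ell')$ such that
\[
\alpha_0\ \cup\ \kappa\ \cup\ \bigl(\alpha_1+(0,\ell'-\ell)\bigr)
\]
is a production, provided that these three parts are consistent. The same holds with top and bottom exchanged.
\end{lemma}

\begin{proof}
Fix a sequence of attachments producing $\alpha$. Cut $\alpha$ into pieces: the body, the $\ell$ rows of blocks of $J$, and the head. Only consecutive pieces touch. The \emph{movie} between two consecutive pieces lists their tiles along the boundary between them, in order of attachment and with positions relative to that boundary. By (S3), the number of possible movies has a bound $M$ independent of $\alpha$ and $J$.

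Form a directed graph on the movies, in which each row of $J$ gives an arc from its lower movie to its upper movie. Its Boolean adjacency matrix belongs to a finite monoid whose size is bounded in terms of $M$. So the $N$-th power of this matrix is idempotent, for some multiple $N$ of $40$ depending only on $M$. There is a walk of length $\ell$ from the first movie to the last, hence also one of length $\ell'$. Let $\kappa$ be the stack of the corresponding rows.

Each piece of the new assembly, together with the tiles of its movies, inherits an order from the original sequence. Consecutive orders agree on their common movie, so they can be merged, one after the other, into a single order. In that order, every tile outside the seed comes after the tiles to which it originally attached. Deleting repeated tiles gives a valid sequence of attachments.
\end{proof}

In each proof below, $N$ is this constant for the simulator under consideration.

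\section{Simulation cannot save mismatches}

Both proofs in this section use a shaft of length $N$ that we plan to stretch to length $2N$. Its \emph{ghost} is the head, translated as it would be by that stretching. The shaft is \emph{calm} if the ghost and the body are consistent, and no tile of one mismatches a tile of the other. It \emph{clashes} if they are consistent but there is such a mismatch.

While the shaft is calm, we fill open cells by the following \emph{copying rule}.
\begin{itemize}
\item If the cell extends the head, and its translate holds a tile of the body, we attach a tile of the same type.
\item If the cell extends the body, and is occupied in the ghost, we attach the tile of the ghost.
\item Otherwise we attach any tile that binds.
\end{itemize}
In our systems the ghost can only meet the body far from the shaft. So in the first case, all neighbors of the cell belong to the head. They present total strength at least $\tau$, and the copied type matches them all because the shaft is calm. Hence it binds. The second case is symmetric. The rule preserves consistency, so after each step the shaft is still calm or else clashes.

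\subsection{One mismatch for each race}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The system $\cC_k$ grows a row from its seed at $(0,0)$ to $(30k+10,0)$. This row carries $k$ gadgets. In gadget $i$, a red line rises from $(30i-10,0)$ and a blue line rises from $(30i+10,0)$. Each line repeats one tile type, and may end at any height with a corner tile. The corner starts a horizontal \emph{finger} of ten tiles, which ends in column $30i$. Red and blue use different tile types and glues, and all unused sides are null.

A gadget makes a mismatch only if its corners have the same height. In that case one finger blocks the last tile of the other, which makes a single mismatch. So productions of $\cC_k$ have at most $k$ mismatches. The system $\cC$ is the same, except that its row is periodic and may stop after any number of gadgets.

Let $\cU$ simulate $\cC_k$ or $\cC$. Take a production of $\cU$ representing a finished row of $k$ gadgets, with red corners at height $2N$, blue corners at height $3N$, and no finger tiles. It is finite by (S3). In each gadget, put a shaft around the red line in rows $[10,10+N)$. Its head consists of the tiles above the shaft that are within distance $1$ of the red line or finger. By (S3), this remains a shaft during further growth, and its ghost can touch the body only near the end of the blue finger. All the shafts are initially calm.

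Grow the production by the copying rule. Whenever a shaft clashes, stretch it to length $2N$. The longer rectangle meets neither the body nor the ghost, so Lemma~\ref{lem:stretch} gives a production. It has a mismatch near $(30i,3N)$, where $i$ is the gadget concerned, and the other gadgets are unchanged. We then stop applying the rule to this gadget, and continue.

There are at most $k$ stretchings, and all corners stay at height at most $3N$. So the process ends with a finite terminal assembly. Suppose that some shaft is still calm. By (S2), both fingers of its gadget are complete. The block at the end of the blue finger then represents a blue tile in the body, and a red tile in the ghost. These two contents are consistent, so their union represents both tiles, which is impossible.

Hence every gadget has a mismatch. By (S3), the assembly has at most $Ck$ tiles, where $C$ depends only on $N$, $m$ and $d$. For a simulator of $\cC$ the number $k$ is arbitrary, so we can take $\varepsilon=1/C$.
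\end{proof}

\subsection{Mismatches without competition}

Here we use lines that stop by crashing into earlier growth, a familiar device that appears for instance in~\cite{HPR}. At temperature $2$, we call a path \emph{hard-coded} if each of its tiles attaches to the previous one by its own glue of strength $2$.

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
The system works in rounds $j=1,2,\dots$ At the start of round $j$, there is a \emph{pad} occupying $[20j-19,20j+1]\times\{2j-1,2j\}$, and a \emph{top tile} has just been placed at $(20j,3j+10)$. A hard-coded path from the seed prepares round $1$. Round $j$ has three steps.
\begin{enumerate}
\item A line falls from the top tile until the pad blocks it. It repeats a single tile type, with a strength $2$ glue on its north and south sides and a strength $1$ glue on its east side.
\item The last tile of the line cooperates with the north-east tile of the pad to place a tile at $(20j+1,2j+1)$. This starts a hard-coded path, which builds the next pad by going east along row $2j+1$ and back along row $2j+2$.
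\item A column climbs along the east side of the line, each tile attaching to the previous one and to the line. The top tile has a distinct east glue. There the column starts a hard-coded path, which goes three steps up and then east, and ends with the next top tile.
\end{enumerate}
Exactly one attachment is possible at each step.

Let $\alpha$ be a finite production of a simulator. Choose $j\geq3N$ such that $R^*(\alpha)$ has not reached round $j$, and let $f=2j$ be the height of the upper row of its pad. An attachment changes at most one block. So by (S1) and (S2), we can grow $\alpha$ until the tip of the represented line $j$ is exactly at height $f+N+10$.

Put a shaft around this line in rows $[f+N+20,f+2N+20)$, the head being the part of the line below it. The ghost is still above the pad, so the shaft is calm. Grow fairly by the copying rule, until the shaft clashes or the represented tip reaches height $f+N-5$. In both cases Lemma~\ref{lem:stretch} lets us stretch the shaft to length $2N$.

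If the tip has reached height $f+N-5$, the resulting production has a nonempty block at $(20j,f-5)$, contrary to (S3). So the shaft clashed, and we have a finite production that contains $\alpha$ and has a mismatch near pad $j$. Repeating this with larger and larger $j$ gives an increasing sequence of productions, whose union has infinitely many mismatches.
\end{proof}

\section{Planar systems without mismatches have no universal tileset}

\begin{reptheorem}{thm:iu}
For every $q\geq1$, there is a mismatch-free temperature $2$ system $\cT_q$ with $6q+O(1)$ tile types, such that every mismatch-free simulator of $\cT_q$ in $\Z^2$ has at least $q$ tile types.
\end{reptheorem}

Section~\ref{sec:system} describes $\cT_q$. Section~\ref{sec:ramsey} selects two assemblies of a simulator whose halves can be exchanged. Section~\ref{sec:barrier} combines these halves into a barrier with one gap, and Section~\ref{sec:gap} shows that all $q$ values have to pass through that gap.

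\subsection{Two walls and a wire}\label{sec:system}

The seed of $\cT_q$ is a tile at $(0,0)$. It starts a left wall and a right wall, which have their own tile types and glues (see Figure~\ref{fig:system}). Glues that are not mentioned are null.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.29,>=latex,font=\small]
\foreach \s in {0,22}{
\begin{scope}[shift={(\s,0)}]
\draw[fill=black!12] (3,0)--(7,0)--(3,8)--cycle;
\draw[thick] (0,0)--(7,0) (3,0)--(3,15)--(2.6,15)--(2.6,11);
\draw[very thick] (3,4)--(0.3,4) (2.6,11)--(0.3,11);
\fill (0,0) circle (0.3);
\end{scope}}
\draw[fill=black!12] (-3,0)--(-7,0)--(-3,8)--cycle;
\draw[thick] (0,0)--(-7,0) (-3,0)--(-3,12)--(-2.6,12)--(-2.6,8);
\draw[very thick] (-3,4)--(-0.3,4) (-2.6,8)--(-0.3,8);
\draw[very thick,blue,->] (0,3.4)--(0,16.5);
\node at (-7,4) {$a/2$}; \node at (-4.2,8) {$a$}; \node at (4,11) {$b$};
\node at (5,14) {mast}; \node at (-1.6,15) {wire};
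\begin{scope}[shift={(22,0)}]
\draw[fill=black!12] (-3,0)--(-8.5,0)--(-3,11)--cycle;
\draw[thick] (0,0)--(-8.5,0) (-3,0)--(-3,15)--(-2.6,15)--(-2.6,11);
\draw[very thick] (-3,5.5)--(-0.3,5.5) (-2.6,11)--(-0.3,11);
\draw[very thick,blue,->] (0,10.4)--(0,16.5);
\node at (-7.7,5.5) {$b/2$}; \node at (7,4) {$a/2$}; \node at (4,11) {$b$};
\end{scope}
\end{tikzpicture}
\caption{Two terminal assemblies of $\cT_q$, not to scale. On the left, the lower teeth start the wire, which then passes the upper teeth one at a time. On the right, the upper teeth face each other.}
\label{fig:system}
\end{figure}

\paragraph{The walls.} The right wall has the following parts.
\begin{enumerate}
\item The \emph{base} is a row from $(1,0)$ to $(10+n,0)$. After ten hard-coded tiles it repeats a cycle of twenty types, and it may end with a special tile at the end of any cycle. Thus $n$ is an arbitrary positive multiple of $20$.

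\item The \emph{triangle} has columns $j=1,\dots,n$ at abscissas $11+n-j$. Column $j$ occupies heights $1$ to $2j$. Its west glues have strength $1$ and spell, from bottom to top, the word $0^{j-1}10^{j-1}2$.

Column $1$ is hard-coded from the end of the base. In later columns, a tile attaches by reading a letter $r$ on its east side and a letter $s$ on its south side, the base supplying $s=0$. It writes $s$ on its west side. If $r\neq2$, it passes $r$ to the north with strength $1$. If $r=2$, it starts two hard-coded tiles above it, which write $0$ and $2$.

\item The \emph{post} grows from $(10,0)$ along the last column of the triangle, by cooperation. It starts the \emph{lower tooth} where it reads the letter $1$, at height $n$. It reads the letter $2$ at height $2n$. It then continues alone, using a cycle of twenty types, for an arbitrary positive multiple of $20$ steps.

\item The \emph{mast} rises from the top of the post by repeating one tile type, and may end at any height with a \emph{cap}. The cap starts a column at abscissa $9$, which descends by cooperation with the mast. Next to the top of the post, this column ends with the first tile of the \emph{upper tooth}.

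\item A \emph{tooth} at height $h$ is a hard-coded row from $(9,h)$ to $(1,h)$. Its tip presents a glue of strength $1$ to $(0,h)$. This glue is the same for both teeth.
\end{enumerate}
The base, the post or the mast may also run forever, and then the parts that depend on its end are never built.

The left wall is the mirror image of the right wall, except that its post stops at height $2n$. So the left teeth have heights $n$ and $2n$, and the right teeth have heights $n'$ and $b>2n'$, all multiples of $20$. It follows that \emph{there is at most one height at which two teeth face each other}.

\paragraph{The wire.} The wire lies in column $0$. A tile at height $y$ has \emph{phase} $i\in\{-9,\dots,10\}$, where $i\equiv y\pmod{20}$. For each phase $-3\leq i\leq2$ there are $q$ types $t_{i,v}$, one for each \emph{value} $v\in\{1,\dots,q\}$. Each other phase has a single type. The glue between consecutive phases has strength $2$. It records the phase, and also the value if both tiles have one. The west and east glues of each $t_{0,v}$ match the tips of the left and right teeth.

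There is one exception, which makes the wire one-way. The glue between phase $10$ and the following phase $-9$ has strength $1$. The tile of phase $10$ starts a hard-coded detour of two tiles in column $1$, going east and then north. The detour presents a second glue of strength $1$ to the tile of phase $-9$.

\begin{lemma}
The system $\cT_q$ is mismatch-free and has $6q+O(1)$ tile types.
\end{lemma}

\begin{proof}
Each tile of a wall attaches by the sides described above. Apart from the tips, each of its other positive glues faces a position whose tile attaches using that glue. So the walls have no mismatch.

The first tile of the wire can only be some $t_{0,v}$ between two facing tips, say at height $h$. From there the wire grows down to height $h-9$. It stops there, because that tile presents only two glues of strength $1$, to different positions. The wire also grows up forever, choosing a new value freely in each period. At each later tile of phase $0$ it meets at most one tip, which it matches. No other tile of the wire touches a wall.
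\end{proof}

For the rest of this section, $\cU=(U,\sigma,\tau)$ is a mismatch-free simulator of $\cT_q$ in $\Z^2$. We write
\[
O=[-3,3]^2,\qquad O^+=[-4,4]^2,\qquad Q_h=[-4,4]\times[h-1,h+1].
\]
By (S1), the seed $\sigma$ represents the seed of $\cT_q$. By (S3), it lies in $O$.

\subsection{Finding halves that can be exchanged}\label{sec:ramsey}

Let $a<b$ be positive multiples of $4N$, and let $k\geq1$. Let $\theta(a,b,k)$ be the following terminal assembly of $\cT_q$, drawn on the left of Figure~\ref{fig:system}:
\begin{itemize}
\item both lower teeth have height $a/2$, the left upper tooth has height $a$, and the right upper tooth has height $b$;
\item both masts have length $k$;
\item for $v=1,\dots,q$, the wire has value $v$ at height $b+vN$, and it has value $1$ in all other periods.
\end{itemize}
Choose a terminal assembly $\gamma(a,b,k)$ of $\cU$ representing it.

Call $[-4,4]\times\{a/2+20\}$ the \emph{plug}. Let $\nu=\nu(a,b,k)$ be the largest production contained in $\gamma(a,b,k)$ that has no tile in the plug. The wire of $R^*(\nu)$ stops below the plug. By (S3), $\nu$ is finite, and its tiles in the strip
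\[
S=[-4,4]\times[a/2+20,\infty)
\]
all lie in $Q_a\cup Q_b$. By Lemma~\ref{lem:follow} and maximality, all open cells of $\nu$ are in the plug. A second application of that lemma gives:
\begin{itemize}
\item[$(*)$] If $\xi\sqsubseteq\nu$ and $p$ is an open cell of $\xi$ outside the plug, then $p\in\dom\nu$, and $\nu(p)$ binds to $\xi$ at $p$.
\end{itemize}

The \emph{left zone} of $\nu$ is the set of blocks outside $O$ that are within distance $1$ of the left wall of $\theta(a,b,k)$. A \emph{left run} of $\nu$ is a sequence of distinct tiles of $\nu$, lying in $O$ or in the left zone, in which each tile outside $O$ binds to the tiles before it. The \emph{trace} of the run consists of its subsequence in $O^+$, and of its set of tiles in $Q_a$, translated by $(0,-a)$. We define the right zone, right runs and their traces in the same way, with $b$ in place of $a$.

The \emph{color} of $(a,b,k)$ consists of $\nu|O^+$, the set of traces of left runs, and the set of traces of right runs. There are finitely many colors. For each pair $a<b$, choose by compactness an infinite set $K(a,b)$ of values of $k$ along which the color is constant, and along which $\gamma(a,b,k)$ and $\nu(a,b,k)$ converge cell by cell. This assigns a color to each pair. By Ramsey's theorem, there are
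\[
a<b<b'\quad\text{such that $(a,b)$ and $(b,b')$ have the same color.}
\]
We fix these three numbers. We write $K=K(a,b)$, $\gamma_k=\gamma(a,b,k)$ and $\nu_k=\nu(a,b,k)$. Their limits along $K$ are $\gamma_\infty$ and $\nu_\infty$, and $\nu_\infty\sqsubseteq\gamma_\infty$.

\subsection{Building a barrier with one gap}\label{sec:barrier}

The left wall for $(b,b')$ and the right wall for $(a,b)$ both have a tooth at height $b$. We grow them together until they are about to touch.

\begin{lemma}\label{lem:barrier}
There are a finite production $\beta$ of $\cU$, a cell $g$ open in $\beta$, and a partition of $\beta|Q_b$ into nonempty assemblies $A$ and $B$, such that:
\begin{enumerate}
\item[(i)] all neighbors of $g$ in $\beta$ belong to $A\cup B$, and some path of cells $\pi\subseteq\dom(A\cup B)\cup\{g\}$ crosses $Q_b$ from its west side to its east side, staying inside $Q_b$;
\item[(ii)] for every $k\in K$, there is a production $\mu_k\sqsubseteq\nu_k$ with
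\[
\mu_k|Q_a=A+(0,a-b)\qquad\text{and}\qquad\mu_k|Q_b=B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Pick $k_0\in K$ and $k'\in K(b,b')$. Let $\theta,\nu$ be the assemblies for $(a,b,k_0)$, and $\theta',\nu'$ those for $(b,b',k')$. Thus $\nu$ and $\nu'$ coincide on $O^+$. In this proof, the left wall and zone are those of $\theta'$ and $\nu'$, and the right wall and zone are those of $\theta$ and $\nu$. The left teeth have heights $b/2$ and $b$, and the right teeth have heights $a/2$ and $b$.

\medskip\noindent\emph{Growing the two halves.}
Starting from $\sigma$, we grow a production $\beta$ in which each tile receives one of three labels:
\begin{itemize}
\item a \emph{central} tile is a tile of $\nu$ in $O$;
\item a \emph{left} tile is a tile of $\nu'$ in the left zone, and binds to earlier left and central tiles;
\item a \emph{right} tile is a tile of $\nu$ in the right zone, and binds to earlier right and central tiles.
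\end{itemize}
Let $p$ be open in $\beta$. If $p\in O$, its neighbors lie in $O^+$, so they are tiles of $\nu$. By $(*)$, we can attach $\nu(p)$ as a central tile. If $p\notin O$ and $p$ has both a left and a right neighbor, we stop and set $g=p$.

In the remaining case, we may assume by symmetry that $p$ has no right neighbor, and that it either has a left neighbor or lies in the western half of $O^+$. Its neighbors are then tiles of $\nu'$, and $p$ is far from the plug of $\nu'$. By $(*)$, we can attach $\nu'(p)$. We label it left, and must check that $p$ is in the left zone.

By (S3) for $\nu'$, the cell $p$ is within distance $1$ of a tile of $\theta'$. If $p\in O^+\setminus O$, that tile is in the left base, and we are done. Otherwise $p$ is within distance $2$ of the left wall. So that tile belongs to the left wall, unless $p$ is within distance $4$ of the tip $(-1,b/2)$.

In this last case, apply (S3) to the production $\beta\cup\{\nu'(p)@p\}$. The production of $\cT_q$ that it represents can only occupy $O$, the two zones and the block of $p$. So no right tooth comes near $p$. No wire does either: it could only start at height $b$, and empty blocks of column $0$ separate that height from $p$. Hence $p$ is within distance $1$ of the left tooth, as required.

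\medskip\noindent\emph{The halves must meet.}
The zones are finite. If we never stop at a cell $g$, we therefore reach a finite terminal assembly $\beta$, and $R^*(\beta)$ is finite and terminal. Its left wall is contained in that of $\theta'$, and its right wall in that of $\theta$. As it is terminal, both inclusions are equalities. It then has facing teeth at height $b$, and hence an infinite wire. This is a contradiction, so we do stop.

\medskip\noindent\emph{Proof of (i).}
Let $A$ and $B$ be the sets of left and right tiles in $Q_b$. The cell $g$ is outside $O$ and within distance $2$ of both walls, so it lies in $[-1,1]\times[b-1,b+1]$. Its neighbors in $\beta$ lie in the zones, hence in $Q_b$. In particular, $A$ and $B$ are nonempty.

Start from a left neighbor of $g$, and move repeatedly to an earlier adjacent left tile. This path stays in the left zone and ends next to $O$, so it leaves $Q_b$, and does so through the west side. In the same way, a path of right tiles joins $g$ to the east side. Their parts before leaving $Q_b$, together with $g$, form $\pi$.

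\medskip\noindent\emph{Proof of (ii).}
The central and left tiles of $\beta$, in order of attachment, form a left run of $\nu'$. The central and right tiles form a right run of $\nu$. Let $k\in K$. Since the colors are equal, $\nu_k$ has a left run and a right run with these same traces.

List the tiles of $\beta|O^+$ in order of attachment. Insert into this list the remaining tiles of the two runs of $\nu_k$, respecting the order of each run. All listed tiles belong to $\nu_k$. A tile outside $O$ belongs to one of the runs, so it binds to earlier tiles. A tile in $O$ is in the seed, or binds to the same tiles as in $\beta$. Deleting repetitions, we obtain a production $\mu_k\sqsubseteq\nu_k$.

The right zone of $\nu_k$ misses $Q_a$, and its left zone misses $Q_b$. So the contents of $\mu_k$ in these two rectangles are exactly those given by the traces.
\end{proof}

By (ii) and (S3), $R^*(\nu_k)$ contains tiles of both upper teeth. Hence \emph{for every $k\in K$, the assembly $R^*(\nu_k)$ contains both masts of length $k$ in full}.

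\subsection{Every value must pass through the gap}\label{sec:gap}

Extend $\beta$ to a production $\Gamma_0$ that is maximal among those leaving $g$ empty. Its only open cell is $g$. For each type $t\in U$ that binds to $\beta$ at $g$, choose a terminal assembly $\Gamma_t$ containing $\Gamma_0$ and $t@g$. There is at least one such assembly, and there are at most $|U|$. The next lemma therefore gives $|U|\geq q$, and completes the proof of Theorem~\ref{thm:iu}.

\begin{lemma}
For every $v\in\{1,\dots,q\}$, some $\Gamma_t$ represents $t_{2,v}$ at $(0,b+2)$.
\end{lemma}

\begin{proof}
Let $c=b+vN$. We move the barrier to height $c$: throughout this proof, $\beta$, $A$, $B$, $g$, $\pi$, $\Gamma_0$ and $\Gamma_t$ denote their translates by $(0,c-b)$. Thus $\pi$ crosses the strip $S$ inside $Q_c$. Let $D$ be the infinite connected component of $S\setminus\pi$. It contains all blocks of $S$ of height at least $c+2$. By planarity, it contains no cell of height below $c-1$.

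\medskip\noindent\emph{A wire that has not waited for the teeth.}
Having no mismatch and having no open cell are local properties, so $\gamma_\infty$ inherits them from the $\gamma_k$. By Lemma~\ref{lem:follow}, it contains a terminal assembly $\lambda$. Then $R^*(\lambda)$ is terminal, and is contained in the limit of the $\theta(a,b,k)$. It therefore has both lower teeth and an infinite wire, whose value at height $c$ is $v$.

Follow a sequence of attachments for $\lambda$ until the block $(0,c-3)$ first represents a tile, and call the result $\alpha$. That tile is $t_{-3,v}$, and it is the tip of the represented wire. By (S3), $\alpha$ has no tile in $S$ at height $c-1$ or above.

We will grow $\alpha$ fairly until the block $(0,c+2)$ represents a tile. By (S2), this takes finitely many steps. We maintain three invariants, all of which hold initially.
\begin{enumerate}
\item[(I1)] $\alpha$ is consistent with $\nu_\infty$.
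\item[(I2)] $\alpha$ is consistent with $A\cup B$.
\item[(I3)] $\alpha|D\sqsubseteq\Gamma$. Here $\Gamma=\Gamma_0$ while $g$ is empty in $\alpha$. Once $\alpha(g)=t$, the type $t$ binds to $\beta$ at $g$, and $\Gamma=\Gamma_t$.
\end{enumerate}

\noindent\emph{Claim. If (I1) and (I2) hold, then neither $\alpha\cup A$ nor $\alpha\cup B$ has a mismatch.}

\smallskip
Since $\alpha$ is finite, (I1) makes it consistent with $\nu_k$ for all large $k\in K$. So $R^*(\alpha)$ is consistent with arbitrarily long masts on both walls. It thus has no cap, and no upper tooth. By (S3), the tiles of $\alpha$ in $S$ lie in columns $-1$ to $2$ and at heights at most $c+3$, and no tile of $\alpha$ touches the west or east side of $S$. Any range of rows of $S$ is therefore a shaft, whose head is the part of $\alpha$ in $S$ above it.

For $A$, take the shaft in rows $[a/2+N-10,c-10)$. By Lemma~\ref{lem:stretch}, we can change its length from $c-a/2-N$ to $a/2-N$, since both are positive multiples of $N$ and the three parts are disjoint. This gives a production $\alpha^*$ in which the content of $Q_c$ has moved to $Q_a$. For large $k\in K$, it is consistent with $\mu_k$:
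\begin{itemize}
\item the body is consistent with $\nu_k$, which contains $\mu_k$;
\item $\mu_k$ has no tile in the new shaft;
\item the head can meet $\mu_k$ only in $Q_a$, where they agree by (I2) and Lemma~\ref{lem:barrier}(ii).
\end{itemize}
So $\alpha^*\cup\mu_k$ is a production, and has no mismatch. Every tile of $\alpha$ in or next to $Q_c$ belongs to the head. Translating back, $\alpha\cup A$ has no mismatch.

For $B$, take the shaft in rows $[a+N-10,c-10)$, and change its length from $c-a-N$ to $b-a-N$. Now $Q_a$ is part of the body, and the content of $Q_c$ moves to $Q_b$. The same three observations apply with $Q_b$ in place of $Q_a$. This proves the claim.

\medskip\noindent\emph{Choosing the tiles.}
Let $p$ be the next open cell of $\alpha$ to be filled. Recall that $\nu_\infty$ has no tile in $S$ above height $b+1$, hence none in $Q_c\cup D$. We use the first of the following cases that applies.
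\begin{enumerate}
\item If $p\in\dom\nu_\infty$, attach $\nu_\infty(p)$. It binds by Lemma~\ref{lem:follow}, applied to the production $\alpha\cup\nu_k$ for a large $k\in K$.

\item If $p\in\dom(A\cup B)$, attach the tile of $A\cup B$. It binds by the claim and Lemma~\ref{lem:follow}. It is also a tile of $\Gamma$.

\item If $p=g$, attach any type $t$ that binds. Invariants (I1) and (I2) still hold. By the claim, $t$ matches all its neighbors in $A$ and all its neighbors in $B$. These are all the neighbors of $g$ in $\beta$, and they present total strength at least $\tau$. So $t$ binds to $\beta$ at $g$, and (I3) holds because $\Gamma_0\sqsubseteq\Gamma_t$.

\item If $p\in D$, its neighbors in $\alpha$ lie in $D\cup\pi$. By (I2) and (I3), they are tiles of $\Gamma$. Now $\Gamma$ has no mismatch, and $p$ is not open in $\Gamma$. By Lemma~\ref{lem:follow}, applied to these neighbors, $\Gamma(p)$ is defined and binds to $\alpha$. We attach it.

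\item Otherwise, attach any type that binds.
\end{enumerate}
Each case preserves the three invariants.

When we stop, $R^*(\alpha)$ is a production of $\cT_q$ with $t_{-3,v}$ at $(0,c-3)$, so its tile at $(0,c+2)$ is $t_{2,v}$. That block lies in $D$. By (I3), $\Gamma$ represents the same tile there. If $\Gamma=\Gamma_0$, then so does every $\Gamma_t$. Translating back by $(0,b-c)$ proves the lemma.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Sync}
F.~Becker, P.~Drake, B.~Durbin, N.~Ollinger, B.~Orlina, and M.~J. Patitz.
The rhythm of the tiles: narrow and low temperature computation and simulation in synchronous tile self-assembly.
arXiv:2610.17112, 2026.

\bibitem{BM}
F.~Becker and P.-\'E. Meunier.
It's a tough nanoworld: in tile assembly, cooperation is not (strictly) more powerful than competition.
arXiv:1502.05558, 2015.

\bibitem{IU}
D.~Doty, J.~H. Lutz, M.~J. Patitz, R.~T. Schweller, S.~M. Summers, and D.~Woods.
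The tile assembly model is intrinsically universal.
In \emph{FOCS 2012}. arXiv:1111.3097.

\bibitem{LC}
D.~Doty, J.~H. Lutz, M.~J. Patitz, S.~M. Summers, and D.~Woods.
Intrinsic universality in self-assembly.
In \emph{STACS 2010}, pages 275--286.

\bibitem{HKPS}
D.~Hader, A.~Koch, M.~J. Patitz, and M.~Sharp.
The impacts of dimensionality, diffusion, and directedness on intrinsic universality in the abstract Tile Assembly Model.
In \emph{SODA 2020}. arXiv:1910.03950.

\bibitem{HPR}
J.~Hendricks, M.~J. Patitz, and T.~A. Rogers.
Universal simulation of directed systems in the abstract Tile Assembly Model requires undirectedness.
In \emph{FOCS 2016}. arXiv:1608.03036.

\bibitem{WML}
P.-\'E. Meunier, M.~J. Patitz, S.~M. Summers, G.~Theyssier, A.~Winslow, and D.~Woods.
Intrinsic universality in tile self-assembly requires cooperation.
In \emph{SODA 2014}. arXiv:1304.1679.

\bibitem{MW}
P.-\'E. Meunier and D.~Woods.
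The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation.
In \emph{STOC 2017}. arXiv:1702.00353.

\bibitem{Winfree}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

\bibitem{Woods}
D.~Woods.
Intrinsic universality and the computational power of self-assembly.
\emph{Phil. Trans. R. Soc. A}, 373:20140214, 2015.

\end{thebibliography}

\end{document}
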